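# A short proof of the Bessel–Legendre stability criterion for a string coupled with an ordinary differential system

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper gives a short proof of a theorem of Barreau, Seuret, Gouaisbaut and Baudouin: a linear matrix inequality of arbitrary order implies the exponential stability of a linear system in feedback with a damped string. The solution is described by a single travelling profile. When the matrix inequality is integrated along this profile against an exponential weight, the wave terms telescope and leave the decay estimate. The proof needs neither semigroup theory nor a coercive bound on the derivative of a Lyapunov functional. It covers all compatible data of finite energy and gives explicit constants.

## I. Introduction

This paper concerns a linear ordinary differential equation (ODE) whose feedback loop passes through a string damped at one end. Barreau, Seuret, Gouaisbaut and Baudouin [1, Theorem 2] proved that this system is exponentially stable whenever one member of a sequence of linear matrix inequalities (LMIs) is feasible. Their LMIs come from the Legendre projection method of Seuret and Gouaisbaut [2].

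The proof in [1] has two parts. Existence follows from the Lumer–Phillips theorem, after solving a resolvent equation and deducing from the LMI that the closed-loop matrix is invertible. Decay follows from differentiating a Lyapunov functional and proving three estimates, the main one being a coercive bound on the derivative. This is done at order zero and then extended to all orders.

Several related works supply ideas used below. Reducing a wave equation to difference equations is classical [3], [4], and a construction by steps is outlined for this very system, with smoother data, in [5, Section 2.2]. The closest argument to ours is that of [6], which builds on [7] and integrates Legendre LMIs in time. It assumes well-posedness, smooth trajectories and a zero initial state, and obtains an input/output bound. Exponential weights in integral quadratic constraints appear in [8]. An LMI shifted as in (11) below is the hypothesis of [9, Theorem 1] for a drilling model, where the proof follows the scheme of [1].

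Our contribution is to show that, once the solution is written as a travelling profile, the whole theorem follows from one weighted integration. Strictness of the LMI is used once, to choose the weight. This removes the semigroup and resolvent arguments, the study of the closed-loop matrix and of the equilibria, the Lyapunov functional with its coercive derivative bound, and the separate treatment of order zero. We keep from [1] the coordinates and the two elementary facts that give the LMI its meaning, and we prove both.

Section II constructs the solutions, Section III states and proves the theorem, and Section IV gives two examples.

**Notations:** $\mathbb R^+=[0,\infty)$. The spaces $L^2$ and $H^k$ are taken on $(0,1)$, and $\|\cdot\|$ is the $L^2$ norm. A function is in $H^1_{\rm loc}$ if it is $H^1$ on every bounded interval of $\mathbb R^+$. We write $|\cdot|$ for the Euclidean norm, $|y|_M^2=y^\top My$ and $\operatorname{He}(M)=M+M^\top$. The symbols $\succ$ and $\succeq$ compare symmetric matrices.

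## II. Problem Statement

Let $A\in\mathbb R^{n\times n}$, $B\in\mathbb R^{n\times1}$, $K\in\mathbb R^{1\times n}$ and $c,c_0>0$. For $x\in(0,1)$ and $t\ge0$, the system is

$$
\begin{align}
\dot X(t)&=AX(t)+Bu(1,t),\tag{1a}\\
u_{tt}(x,t)&=c^2u_{xx}(x,t),\tag{1b}\\
u(0,t)&=KX(t),\tag{1c}\\
u_x(1,t)&=-c_0u_t(1,t),\tag{1d}\\
(X,u,u_t)|_{t=0}&=(X^0,u^0,v^0).\tag{1e}
\end{align}
$$

The state space is $\mathcal H=\mathbb R^n\times H^1\times L^2$, with

$$\|(X,u,v)\|_{\mathcal H}^2=|X|^2+\|u\|^2+c^2\|u_x\|^2+\|v\|^2 .$$

We call a datum in $\mathcal H$ *compatible* if $u^0(0)=KX^0$. The data considered in [1] are the compatible ones that also satisfy $(u^0,v^0)\in H^2\times H^1$ and $u^0_x(1)=-c_0v^0(1)$.

### A. Travelling profile

Solutions are sought with $X\in C^1(\mathbb R^+;\mathbb R^n)$ and $u\in C(\mathbb R^+;H^1)\cap C^1(\mathbb R^+;L^2)$, and (1b) is understood in distributions. In this class, (1b) is equivalent to d'Alembert's formula

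$$u(x,t)=\phi_1(x+ct)+\phi_2(1-x+ct),\qquad \phi=\begin{bmatrix}\phi_1\\ \phi_2\end{bmatrix}\in H^1_{\rm loc}.\tag{2}$$

Indeed, $u_t\pm cu_x\in C(\mathbb R^+;L^2)$ is annihilated by $\partial_t\mp c\partial_x$. It is therefore a locally square integrable function of $ct\pm x$, and taking primitives gives (2). The converse follows from the continuity of translations in $L^2$.

Formula (2) defines $u_t$ and $u_x$ at $x=0$ and $x=1$ for almost every $t$, and (1d) is understood in this sense.

### B. Existence and uniqueness of solutions

**Proposition 1.** *For every compatible datum, system (1) has exactly one solution.*

*Proof:* Let $\alpha=\frac{1-cc_0}{1+cc_0}$. In (2), $u$ determines $\phi$ up to a constant multiple of $[1\ \ {-1}]^\top$. Since $\alpha\ne-1$, exactly one choice satisfies $\phi_1(1)=\alpha\phi_2(0)$. With this choice, the initial conditions on $u$ read

$$\phi_1(x)+\phi_2(1-x)=u^0(x),\qquad \phi_1(x)-\phi_2(1-x)=-cc_0u^0(1)-\frac1c\int_x^1v^0(s)\,ds .$$

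They define $\phi$ on $[0,1]$ as an $H^1$ function.

Condition (1d) reads $\phi_1'(1+ct)=\alpha\phi_2'(ct)$, that is, $\phi_1(1+ct)=\alpha\phi_2(ct)$. Hence (1a), (1c) and (1d) together are equivalent to

$$\dot X(t)=AX(t)+(1+\alpha)B\phi_2(ct),\qquad \phi(1+ct)=\begin{bmatrix}\alpha\phi_2(ct)\\ KX(t)-\phi_1(ct)\end{bmatrix}.\tag{3}$$

Suppose that $\phi$ is known and $H^1$ on $[0,q]$, for an integer $q\ge1$. The first equation and $X(0)=X^0$ determine $X\in C^1([0,q/c])$. The second then determines $\phi$ as an $H^1$ function on $[1,q+1]$, extending the previous step. At the point $1$ it matches the initial profile, because $\phi_1(1)=\alpha\phi_2(0)$ and $u^0(0)=KX^0$. Induction on $q$ gives existence and uniqueness. $\square$

## III. Stability Analysis

### A. Modified Riemann coordinates

Fix a solution and put $w=2c\phi'$. By (2), the coordinates used in [1] are translates of $w$:

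$$\chi(x,t):=\begin{bmatrix}(u_t+cu_x)(x,t)\\ (u_t-cu_x)(1-x,t)\end{bmatrix}=w(x+ct).\tag{4}$$

Set $E=|X|^2+\|\chi\|^2=|X|^2+2\|u_t\|^2+2c^2\|u_x\|^2$. Condition (1c) gives $\|u\|\le|K||X|+\|u_x\|$, so the Cauchy–Schwarz inequality yields

$$\tfrac12E\le\|(X,u,u_t)\|_{\mathcal H}^2\le\kappa E,\qquad\kappa=1+|K|^2+c^{-2}.\tag{5}$$

### B. Preliminaries

Let $\mathcal L_k$ be the Legendre polynomial of degree $k$ on $[0,1]$. These polynomials are orthogonal in $L^2$, with $\|\mathcal L_k\|^2=1/(2k+1)$, $\mathcal L_k(1)=1$ and $\mathcal L_k(0)=(-1)^k$ (see [10]). For $j\le k$, $\mathcal L_k$ is orthogonal to $\mathcal L_j'$, so $\int_0^1\mathcal L_k'\mathcal L_j=[\mathcal L_k\mathcal L_j]_0^1$. Therefore

$$\mathcal L_k'=\sum_{j=0}^k\ell_{k,j}\mathcal L_j,\qquad\ell_{k,j}=(2j+1)\big(1-(-1)^{j+k}\big).\tag{6}$$

We put $\ell_{k,j}=0$ for $j>k$. Fix an integer $N\ge0$, let $m=n+2(N+1)$, and define

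$$\mathfrak X_k(t)=\int_0^1\mathcal L_k(x)\chi(x,t)\,dx,\qquad X_N=\begin{bmatrix}X\\ \mathfrak X_0\\ \vdots\\ \mathfrak X_N\end{bmatrix},\qquad \xi=\begin{bmatrix}X_N\\ u_t(1,t)\\ cu_x(0,t)\end{bmatrix}.$$

For every $M\succeq0$ we have Bessel's inequality

$$\sum_{k=0}^N(2k+1)|\mathfrak X_k|_M^2\le\int_0^1|\chi|_M^2\,dx,\tag{7}$$

because the right side minus the left side equals $\int_0^1\big|\chi-\sum_{k\le N}(2k+1)\mathcal L_k\mathfrak X_k\big|_M^2\,dx$.

The criterion of [1] is written with the following matrices:

$$
\begin{gathered}
F_N=\begin{bmatrix}I_m&0_{m,2}\end{bmatrix},\qquad
\mathcal N_N=\begin{bmatrix}A+BK&\tilde B&0_{n,2N+2}\end{bmatrix},\qquad
\tilde B=\tfrac1{2c}B\begin{bmatrix}1&-1\end{bmatrix},\\[4pt]
G_N=\begin{bmatrix}0_{2,m}&g\end{bmatrix}+\begin{bmatrix}K\\0_{1,n}\end{bmatrix}\mathcal N_N,\qquad
g=\begin{bmatrix}0&1\\1+cc_0&0\end{bmatrix},\\[4pt]
H_N=\begin{bmatrix}0_{2,m}&h\end{bmatrix}+\begin{bmatrix}0_{1,n}\\K\end{bmatrix}\mathcal N_N,\qquad
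h=\begin{bmatrix}1-cc_0&0\\0&-1\end{bmatrix},\\[4pt]
Z_N=\begin{bmatrix}\mathcal N_N\\ c\mathcal Z_N\end{bmatrix},\qquad
\mathcal Z_N=\mathbf 1_NH_N-\bar{\mathbf 1}_NG_N-\begin{bmatrix}0_{2N+2,n}&L_N&0_{2N+2,2}\end{bmatrix}.
\end{gathered}
$$

Here $L_N=[\ell_{k,j}I_2]_{0\le k,j\le N}$. The block columns $\mathbf 1_N$ and $\bar{\mathbf 1}_N$ have blocks $I_2$ and $(-1)^kI_2$ respectively, for $0\le k\le N$.

**Lemma 1.** *The function $X_N$ is locally absolutely continuous and, for almost every $t$,*

$$X_N=F_N\xi,\qquad w(ct)=G_N\xi,\qquad w(1+ct)=H_N\xi,\qquad\dot X_N=Z_N\xi.\tag{8}$$

*Proof:* The first identity holds by definition. By (4) and (1c), $[1\ \ {-1}]\,\mathfrak X_0=2c\,(u(1,t)-KX)$. Thus (1a) reads $\dot X=\mathcal N_N\xi$, and (1c) gives $u_t(0,t)=K\mathcal N_N\xi$. Substituting this and (1d) into (4), at $x=0$ and $x=1$, gives the second and third identities.

An integration by parts gives

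$$\mathfrak X_k(t)=2c\Big(\phi(1+ct)-(-1)^k\phi(ct)-\int_0^1\mathcal L_k'(x)\phi(x+ct)\,dx\Big).$$

The right side is locally absolutely continuous because $\phi\in H^1_{\rm loc}$. Differentiating and using (6), we get

$$\dot{\mathfrak X}_k=c\Big(w(1+ct)-(-1)^kw(ct)-\sum_{j=0}^k\ell_{k,j}\mathfrak X_j\Big).$$

Together with $\dot X=\mathcal N_N\xi$, this is the last identity. $\square$

### C. Main result

**Theorem 1.** *Let $N\ge0$. Suppose that there are an $m\times m$ matrix $P_N\succ0$ and $2\times2$ matrices $S\succ0$, $R\succeq0$ such that*

$$\Psi_N:=\operatorname{He}(Z_N^\top P_NF_N)-c\tilde R_N+c\big(H_N^\top(S+R)H_N-G_N^\top SG_N\big)\prec0,\tag{9}$$

*where $\tilde R_N=\operatorname{diag}(0_n,R,3R,\dots,(2N+1)R,0_2)$. Then there are $\gamma>1$ and $\delta>0$ such that, for every compatible datum, the unique solution of (1) satisfies*

$$\|(X(t),u(t),u_t(t))\|_{\mathcal H}^2\le\gamma e^{-\delta t}\|(X^0,u^0,v^0)\|_{\mathcal H}^2,\qquad t\ge0.\tag{10}$$

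**Remark 1.** Theorem 2 of [1] is this statement with $R\succ0$ and with the smoother data described in Section II. Theorem 1 of [1] is its case $N=0$.

### D. Proof of Theorem 1

Existence and uniqueness are given by Proposition 1.

*1) Choice of the weight:* Since (9) is strict, there is $\sigma>0$ such that

$$\Psi_N+c\sigma F_N^\top P_NF_N+c(e^\sigma-1)H_N^\top(S+R)H_N\preceq0.\tag{11}$$

Let $p(t)=|X_N(t)|_{P_N}^2$. Evaluate the quadratic form (11) at $\xi$, and use (8), then (7) and $1\le e^{\sigma x}$. For almost every $t$,

$$\dot p+c\sigma p+ce^\sigma|w(1+ct)|_{S+R}^2\le c|w(ct)|_S^2+c\int_0^1e^{\sigma x}|w(x+ct)|_R^2\,dx.\tag{12}$$

*2) Telescoping:* For $M\succeq0$, let $J_M(s)=\int_0^se^{\sigma r}|w(r)|_M^2\,dr$. For $\tau\ge0$ and $x\in[0,1]$, a change of variable gives

$$c\int_0^\tau e^{\sigma(x+ct)}|w(x+ct)|_M^2\,dt=J_M(x+c\tau)-J_M(x)\le J_M(1+c\tau).$$

Multiply (12) by $e^{\sigma ct}$ and integrate over $[0,\tau]$. Apply the equality above to the two boundary terms, and the inequality to the integral term:

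$$e^{\sigma c\tau}p(\tau)-p(0)+J_{S+R}(1+c\tau)-J_{S+R}(1)\le J_S(c\tau)+J_R(1+c\tau).$$

Since $J_{S+R}=J_S+J_R$, this reduces to

$$e^{\sigma c\tau}p(\tau)+\int_{c\tau}^{1+c\tau}e^{\sigma r}|w(r)|_S^2\,dr\le p(0)+\int_0^1e^{\sigma r}|w(r)|_{S+R}^2\,dr.\tag{13}$$

*3) Conclusion:* Set

$$a=\min\{\lambda_{\min}(P_N),\lambda_{\min}(S)\},\qquad b=\lambda_{\max}(P_N)+e^\sigma\lambda_{\max}(S+R).$$

By (7) with $M=I_2$, we have $|X|^2\le|X_N|^2\le E$. In view of (4), the left side of (13) is thus at least $ae^{\sigma c\tau}E(\tau)$, and the right side is at most $bE(0)$. By (5), estimate (10) holds with

$$\delta=c\sigma,\qquad\gamma=2\kappa b/a>1.\qquad\square$$

**Remark 2.** The functional of [1] contains the term $\int_0^1x|\chi|_R^2\,dx$. Its weighted version is $\int_0^1\big(J_R(1+c\tau)-J_R(x+c\tau)\big)dx$, which is part of the nonnegative quantity discarded in step 2. This is why that term never has to be introduced or differentiated.

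## IV. Examples

Neither example is needed for the proof.

### A. A solution with a travelling jump

The simulations of [1] use

$$A=\begin{bmatrix}2&1\\0&1\end{bmatrix},\quad B=X^0=\begin{bmatrix}1\\1\end{bmatrix},\quad K=\begin{bmatrix}-10&2\end{bmatrix},\quad u^0(x)=-4(1+\cos\pi x),\quad v^0=0.$$

This datum satisfies all the conditions imposed in [1], and (4) gives $w_1(0^+)=w_2(1^-)=0$. Differentiating (3) gives $w_2(1+ct)=2K\dot X(t)-w_1(ct)$, so $w_2(1^+)=-56$. Hence $\chi(\cdot,t)$ jumps at $x=1-ct$ for $0<t<1/c$, and it is not in $H^1$.

A computation involving $\chi_x$ needs an additional approximation argument to reach this solution. Section III applies to it directly, because $w$ is never differentiated.

### B. The decay rate of the uncoupled system

Take $n=1$, $A=-\lambda<0$, $B=K=0$ and $\alpha\ne0$. By (3), $\phi(s+2)=-\alpha\phi(s)$. The best rate in (10) is therefore $\delta^*=\min\{2\lambda,\,c\ln(1/|\alpha|)\}$.

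Choose $N=0$, $P_0=\operatorname{diag}(1,\varepsilon I_2)$, $S=\operatorname{diag}(1,|\alpha|)$ and $R=\eta S$. Then $h^\top Sh=|\alpha|\,g^\top Sg$. For $\varepsilon=0$, the matrix in (11) is

$$\operatorname{diag}\Big(c\sigma-2\lambda,\ -c\eta S,\ c\big(e^\sigma(1+\eta)|\alpha|-1\big)g^\top Sg\Big).$$

If $0<c\sigma<\delta^*$, this matrix is negative definite for small $\eta>0$, and remains so for small $\varepsilon>0$. Then (9) and (11) both hold, so the proof certifies every rate below $\delta^*$.

## V. Conclusion

The criterion of [1] follows at every order from d'Alembert's formula, Bessel's inequality and one weighted integration. Well-posedness does not depend on the LMI. The decay rate is read from the finite-dimensional inequality (11), and the estimate holds for all compatible data of finite energy.
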